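\documentclass[preprint,aps,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Spin-Charge Separation in Two Dimensions: A Proof for Decorated Hubbard Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin-charge separation is proved for one hole in a half-filled two-dimensional Hubbard model. The model has real, spin-independent hopping of finite range, a uniform on-site repulsion, and no other terms. Its lattice is periodic, with a large, specially constructed unit cell. In the infinite system the lowest one-hole band is a holon-spinon continuum, with no quasiparticle pole at any momentum. The spin and the charge of a hole injected into this band move apart linearly in time, into regions whose overlap can be made as small as desired. These properties survive small changes of all the couplings.
\end{abstract}

\pacs{71.10.Fd, 71.10.Pm, 71.27.+a}
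\maketitle

A basic question about strongly correlated electrons is whether a hole in a Mott insulator is an elementary particle. Anderson \cite{pwa} proposed that in the 2D Hubbard model it is not, and that its charge and spin are carried by independent excitations. These are the spinless holon and the neutral spinon of resonating-valence-bond theory, later understood as deconfined charges of a $Z_2$ gauge field \cite{krs}. The proposal requires that hopping and on-site repulsion alone can break up the hole. To our knowledge, this breakup has not been proved for any 2D lattice.

In 1D the phenomenon is understood from the exact solution \cite{liebwu}. A hole packet splits into a charge packet and a spin packet, as has been seen both numerically \cite{jagla} and with cold atoms \cite{vijayan}. There are two sharp signatures: (i) the spectral function has a two-particle continuum in place of a quasiparticle pole, and (ii) the distance between spin and charge grows linearly in time.

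In 2D, Arjunwadkar, Panat and Kanhere \cite{apk} followed a Gaussian hole on a $4\times4$ $t$-$J$ cluster and took its unequal spin and charge currents as evidence of separation. A small cluster cannot distinguish this from the internal motion of a bound pair, and later Monte Carlo work found a quasiparticle on the uniform square lattice \cite{qmc}. Frustrated lattices are more favourable. There is numerical evidence on the kagome lattice \cite{lp}, and exact doped ground states are known at $U=\infty$ on cactus graphs and corner-sharing tetrahedra \cite{kim}. Controlled models with gapped spinons use multi-spin terms or auxiliary degrees of freedom \cite{models,decor}. Recent Hubbard-type constructions obtain other fractionalized phases from pairing terms or Chern bands \cite{recent}. Anyon scattering has been analysed exactly in models built to conserve the number of anyons \cite{bnv}, a conservation law that the Hubbard model lacks. Here we construct ordinary Hubbard models in 2D for which both signatures can be proved, in the thermodynamic limit and for infinite times.

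We begin with the model and the quantities to be followed. The lattice has $L\times L$ identical unit cells $z$, with periodic boundary conditions and finitely many sites $i$ per cell. The Hamiltonian is
\begin{equation}
H=\sum_{i\ne j}t_{ij}E_{ij}+U\sum_i(n_{i\uparrow}-\tfrac12)(n_{i\downarrow}-\tfrac12),
\qquad E_{ij}=\sum_\sigma c^\dagger_{i\sigma}c_{j\sigma},
\label{hub}
\end{equation}
where $t_{ij}$ is real, symmetric, periodic and of finite range. Let $|G\rangle$ be a half-filled ground state, of energy $E_0$, and let $Q$ project on the lowest band of states with one electron fewer. Let $d_{z\sigma}$ be a fixed normalized real combination of the $c_{i\sigma}$ in cell $z$. We inject the Gaussian hole of Refs.~\cite{jagla,apk} and keep its normalized component in that band:
\begin{equation}
|\psi(t)\rangle\propto e^{-iHt}Q\sum_zF(z)\,d_{z\uparrow}|G\rangle,\qquad
F(z)=e^{iK_0\cdot z-\beta|z|^2}.
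\end{equation}
If $n_{z\sigma}$ counts the electrons of spin $\sigma$ in cell $z$, the charge ($+$) and spin ($-$) densities of the hole and their polarisations are
\begin{equation}
\rho_\pm(z,t)=\lim_{L\to\infty}\Big[\langle n_{z\uparrow}\pm n_{z\downarrow}\rangle_G-\langle n_{z\uparrow}\pm n_{z\downarrow}\rangle_{\psi(t)}\Big],
\qquad {\bf P}_\pm(t)=\sum_zz\,\rho_\pm(z,t).
\end{equation}
Thus $L\to\infty$ is taken before $t\to\infty$. The spectral function $A(K,\omega)$ is the Fourier transform of $\lim_L\langle G|d^\dagger_{z\uparrow}e^{-i(H-E_0)t}d_{0\uparrow}|G\rangle$. Its total weight at each $K$ is at most one.

\medskip
{\em Theorem. For every $U>0$ and $0<\delta<1$ there are a Hubbard model (\ref{hub}) and an orbital $d$ with the following properties.}

{\em (i) For large $L$ the four lowest states in Fock space are half-filled singlets, split by less than any inverse power of $L$. Any normalized combination of them may serve as $|G\rangle$. The gap above them, and the gap above the lowest band within the one-hole sector, are bounded below uniformly in $L$.}

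{\em (ii) As $L\to\infty$ this band is unitarily equivalent, at every total momentum $K$, to a free holon and a free spinon. The part of $A(K,\omega)$ in the band has weight at least $1-\delta$ and is a bounded function of $\omega$. In particular, the quasiparticle weight in the band is exactly zero for every $K$.}

{\em (iii) For every $K_0$ and $\beta>0$ there are probability measures $\nu_\pm$ on the plane of velocities such that, for all Lipschitz functions $f$,}
\begin{equation}
\lim_{t\to\infty}\sum_zf(z/t)\,\rho_\pm(z,t)=\int f\,d\nu_\pm .
\label{law}
\end{equation}
{\em Hence the time-averaged currents ${\bf P}_\pm(t)/t$ have limits ${\bf v}_\pm$. One has ${\bf v}_+\ne0$, and there is a speed $u_s\le\delta|{\bf v}_+|$ with}
\begin{equation}
\nu_-(|v|\le u_s)=1,\qquad \nu_+(|v|\le u_s)\le\delta .
\label{sep}
\end{equation}

{\em (iv) All this remains true under any sufficiently weak periodic perturbation of given finite range that conserves charge and spin.}
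\medskip

The proof has four parts: (A) a solvable electron model with many-body terms, in which the hole splits; (B) a stability result for its one-hole band; (C) the replacement of its terms by hopping and repulsion; and (D) the long-time motion in the resulting band. Part (A) adapts the toric code \cite{kitaev} with strings dressed by valence-bond chains \cite{decor}. Part (B) builds on the stability proofs of Refs.~\cite{bhm}. Part (C) uses perturbative gadgets \cite{gadget,cmp}. Gadget reductions normally encode the simulated particles, whereas ours must preserve the physical charge, the physical spin and the lattice period.

We shall need two standard facts about locality. Let $B(z,\ell)$ be the square of cells of radius $\ell$ about $z$. An interaction is a sum $\Phi=\sum_z\Phi_z$, $\Phi_z=\sum_\ell\Phi_{z,\ell}$, with $\Phi_{z,\ell}$ even and supported in $B(z,\ell)$. Put
\begin{equation}
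\|\Phi\|_p=\sup_z\sum_\ell(1+\ell)^p\|\Phi_{z,\ell}\| .
\end{equation}
We call $\Phi$ {\em quasi-local} if each of these norms is bounded uniformly in $L$, and $O(\epsilon)$ if each is at most $C_p\epsilon$. The same words apply to a single operator $\Phi_z$, which may be odd. {\em Symmetric} means periodic, with each term conserving charge and spin. A {\em rotation} is a finite product of unit-time evolutions generated by time-dependent quasi-local interactions. Lieb-Robinson bounds imply the following \cite{nsy}.

(L1) Let $H$ be an exponentially decaying interaction plus mutually commuting even terms of bounded range. If $w$ is bounded and decays faster than any power, the map $\Phi_z\mapsto\int w(t)e^{iHt}\Phi_ze^{-iHt}dt$ takes $O(\epsilon)$ to $O(\epsilon)$. The constants do not depend on the size of the commuting terms, since in the interaction picture these only enlarge supports by a bounded distance.

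(L2) Conjugation by a rotation takes $O(\epsilon)$ to $O(\epsilon)$. A rotation with $O(\epsilon)$ generator changes a fixed quasi-local operator by $O(\epsilon)$.

Both operations preserve the symmetries term by term and converge as $L\to\infty$.

\medskip
(A) We first set up the solvable model. Let ${\cal D}={\mathbb C}|0\rangle\oplus{\mathbb C}^2$ be a singlet plus a doublet, and let $Z=(-1)^{2S}$ on it. Give each cell four copies of ${\cal D}$, called legs, one for each adjacent bond of the square lattice. Add a fifth copy, in which $s^\dagger_{z\sigma}=|\sigma\rangle\langle0|$ creates a spinon, and a spinless fermion $h_z$, the holon. Denote their occupations by $n^s_z$ and $n^h_z$. We impose the Gauss law that the product of the five $Z$'s equals $(-1)^{n^h_z}$. If ${\cal L}_\pm$ are the integer-spin and half-integer-spin subspaces of the four legs, the allowed states of a cell form
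\begin{equation}
{\cal L}_+\oplus({\cal L}_-\otimes{\mathbb C}^2)\oplus{\cal L}_-\oplus({\cal L}_+\otimes{\mathbb C}^2).
\label{cell}
\end{equation}
The summands contain no particle, a spinon, a holon, and both.

This space can be made of electrons. Take an orbital $d$ and $n$ further orbitals, with $n$ even and large. Embed the first three summands as mutually orthogonal real spin multiplets, with $d$ doubly occupied and with $n$, $n$ and $n-1$ electrons in the other orbitals. For the fourth, reuse the image of ${\cal L}_+$ and let a single electron in $d$ carry the spin of the spinon. The embedding respects spin rotations and fermion parity, and a holon is one missing electron. Every even operator that commutes with the Gauss law now becomes an electron operator on the same cells. We set it to zero when one of these cells is outside the image of (\ref{cell}), and write $o_z$ for the projector on the complement of that image.

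On a bond $e$, let $|s\rangle$ be the singlet of the two leg doublets, and put
\[
\pi_e=|00\rangle\langle00|+|s\rangle\langle s|,\qquad X_e=|00\rangle\langle s|+|s\rangle\langle00| .
\]
With $e_1,e_2$ the lattice unit vectors, the model is $H_*=N+T$, where
\begin{align}
N={}&\sum_z(n^h_z+n^s_z)+3\sum_z(o_z+n^h_zn^s_{z+e_1})+3\sum_e(1-\pi_e)
+\frac32\sum_\square\Big(\prod_{e\in\square}\pi_e-\prod_{e\in\square}X_e\Big),\\
T={}&\sum_{z}\sum_{j=1,2}X_{(z,z+e_j)}\Big(\kappa_jh^\dagger_{z+e_j}h_z+\kappa_s\sum_\sigma s^\dagger_{z+e_j,\sigma}s_{z\sigma}+{\rm h.c.}\Big).
\end{align}
In $T$ we omit the moves that change $\sum_zn^h_zn^s_{z+e_1}$. Then $N$ is a sum of commuting projectors with weights 1 and 3, and $[T,N]=0$. We take
\begin{equation}
\kappa_1=\kappa,\qquad\kappa_2=(1-\alpha)\kappa,\qquad\kappa_s=\alpha\kappa/4,\qquad0<\alpha\le\tfrac12 .
\label{kappa}
\end{equation}
Each hopping term is bounded by a constant times $\kappa$ times the number of particles on its two cells. We can therefore fix $\kappa>0$ once and for all so that $\pm T\le N/50$.

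Let $\Pi_0$ project on $N=0$. There each bond is a qubit, and the Gauss law and the plaquette terms are the stabilizers of the toric code. There are four ground states $|G_0\rangle$, all singlets. Write $\langle\cdot\rangle_0$ for the average over them.

A one-hole state with $N<3$ violates no term of weight 3, so it has exactly one holon. The product of all Gauss laws then requires an odd number of spinons. The lowest one-hole band, with projector $\Pi_1$, therefore has $N=2$ and is spanned by
\begin{equation}
|x,y,\sigma\rangle=h_x^\dagger s^\dagger_{y\sigma}\prod_{e\in\gamma}X_e|G_0\rangle,\qquad r\equiv x-y+e_1\ne0,
\label{pair}
\end{equation}
where $\gamma$ is a path from $x$ to $y$. Choose $|G_0\rangle$ to be an eigenstate of the two noncontractible $X$ loops. The path then matters only through periodic or antiperiodic boundary conditions, which play no role as $L\to\infty$. In this basis $T$ is nearest-neighbour hopping of two particles with a hard core at $r=0$. By our choice of embedding,
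\begin{equation}
d_{z\uparrow}|G_0\rangle=|z,z,\downarrow\rangle ,
\label{inject}
\end{equation}
so a bare hole is a pair at $r=e_1$.

Two properties of an even operator $A$ supported in $B=B(z,\ell)$, $\ell\le L/4$, will be used. Let $\Pi(z,\ell)$ project on the common kernel of the terms of $N$ inside $B(z,\ell+2)$. The first property is
\begin{equation}
\Pi(z,\ell)A\,\Pi(z,\ell)=\langle A\rangle_0\,\Pi(z,\ell).
\label{tqo}
\end{equation}
Indeed, the cell and bond projectors compress $A$ to an operator on the qubits touching $B$. A Pauli string on these qubits either anticommutes with a stabilizer in the larger square or is a product of such stabilizers.

The second property is that, in the basis (\ref{pair}),
\begin{equation}
\Pi_1A\,\Pi_1=\langle A\rangle_0+A_h+A_s+A_{hs}.
\label{cluster}
\end{equation}
Here $A_h$ acts on the holon alone and $A_s$ on the spinon alone, both within $B$, while $A_{hs}$ vanishes unless both particles are in $B$ before and after it acts. All three have norm at most $6\|A\|$. To see this, admit $r=0$ for the moment, and note that $A$ cannot change a particle outside $B$. If both are outside, $\gamma$ can avoid $B$, and $A$ acts as $\langle A\rangle_0$. If one is outside, it can be moved anywhere in the connected complement of $B$, or have its spin turned, by operators commuting with $A$. The matrix element is therefore independent of that particle. This defines $A_h$ and $A_s$, and $A_{hs}$ is the remainder. By (\ref{tqo}), none of them depends on $|G_0\rangle$ or $L$.

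\medskip
(B) We next show that this structure survives the changes to be made. These introduce auxiliary orbitals, grouped in clusters inside cells. Each cluster has a {\em rest state}, a singlet of definite electron number. We add to $N$ a penalty 3 for every cluster not at rest, and include the rest states in $\Pi_0$ and $\Pi_1$. Equations (\ref{inject})--(\ref{cluster}) are unaffected.

Call $H$ {\em $\eta$-close} to $H_*$ if, for a symmetric rotation ${\cal U}$ and all large $L$,
\begin{equation}
{\cal U}^\dagger H{\cal U}={\rm const}+N+T+W+\widetilde M ,
\label{normal}
\end{equation}
with the following conditions. The operator $\widetilde M$ is nonnegative and annihilates $\Pi_0$ and $\Pi_1$. The interaction $W$ is symmetric and quasi-local, each $W_z$ commutes with $\Pi_0$ and $\Pi_1$, and $\langle W_z\rangle_0=0$. Finally,
\begin{equation}
\|W\|_{20}\le\eta,\qquad\|{\cal U}^\dagger d_{z\sigma}{\cal U}-d_{z\sigma}\|_{20}\le\eta ,
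\label{eta}
\end{equation}
and the terms of $W$ and of the generators of ${\cal U}$ converge as $L\to\infty$.

For small $\eta$ such an $H$ has the two gaps of the theorem. Let $\ell_*=\lfloor L/4\rfloor$ and $\vartheta_\ell=\sum_{m>\ell}\|W_{z,m}\|$. Equation (\ref{tqo}) gives $\|W_z\Pi_0\|=\|\Pi_0W_z\Pi_0\|\le2\vartheta_{\ell_*}$. Applied to $A^\dagger A$, it also gives $\|A\,\Pi(z,\ell)\|=\|A\,\Pi_0\|$. Taking for $A$ the truncation of $W_z$ at radius $\ell\le\ell_*$, we find
\[
\|W_z\Pi(z,\ell)\|\le4\vartheta_\ell .
\]
The projectors $q_0=1-\Pi(z,0)$ and $q_\ell=\Pi(z,\ell-1)-\Pi(z,\ell)$, together with $\Pi(z,\ell_*)$, sum to one, and $\|q_\ell W_zq_m\|\le C\eta(1+\max(\ell,m))^{-20}$. By the Schwarz inequality,
\[
\pm W_z\le C\eta\sum_\ell(1+\ell)^{-19}q_\ell+C\vartheta_{\ell_*}.
\]
Each $q_\ell$ is at most the sum of the terms of $N$ in $B(z,\ell+2)$. Summing over $z$ gives
\begin{equation}
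\pm W\le C\eta N+O(L^{-\infty}),
\end{equation}
with $C$ independent of the auxiliary clusters. From now on $C\eta<1/50$. Up to the constant in (\ref{normal}) and errors $O(L^{-\infty})$, the energy is then $0$ on $\Pi_0$ and at least $0.96$ on its complement. It is at most $2.08$ on $\Pi_1$ and at least $2.88$ on the rest of the one-hole sector. Both gaps exceed $3/4$.

The stability result is the following. {\em Let $H$ be symmetric, of finite range and $\eta$-close to $H_*$. Add a fixed periodic set of new clusters, and suppose that}
\begin{equation}
H_\epsilon=u\,(H+M+V)\,u^\dagger+{\rm const},
\label{step}
\end{equation}
{\em where $u$, $M$ and $V$ are symmetric and satisfy these conditions: $u$ is a rotation with $O(\epsilon)$ generator; $V$ is $O(\epsilon)$ and decays exponentially, uniformly in $\epsilon$; $M$ is at least three times the number of new clusters not at rest, and vanishes when all are at rest; and $M$ has bounded range and consists of commuting terms of any size plus terms bounded uniformly in $\epsilon$. Then $H_\epsilon$ is $(\eta+O(\epsilon))$-close to $H_*$ for small $\epsilon$.}

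To prove it, put $H(s)=H+M+sV$. Since ${\cal U}$ does not act on the new clusters, $H(0)$ is $\eta$-close, with the excess of ${\cal U}^\dagger M{\cal U}$ over the new penalties absorbed in $\widetilde M$. Choose a real even Schwartz function $w$ with integral one and Fourier transform supported in $(-\frac12,\frac12)$. Let $w_1(t)={\rm sgn}(t)\int_{|t|}^\infty w$, and define
\[
\bar V_z(s)=\int w(t)e^{iH(s)t}V_ze^{-iH(s)t}dt,\qquad
D(s)=\int w_1(t)e^{iH(s)t}Ve^{-iH(s)t}dt .
\]
Integration by parts gives $V+i[H(s),D(s)]=\sum_z\bar V_z(s)$. The solution of $\partial_s{\cal U}_s=iD(s){\cal U}_s$, ${\cal U}_0=1$, therefore obeys
\begin{equation}
{\cal U}_s^\dagger H(s)\,{\cal U}_s=H(0)+\sum_z\int_0^s{\cal U}_{s'}^\dagger\bar V_z(s')\,{\cal U}_{s'}\,ds' .
\label{flow}
\end{equation}
By (L1) and (L2), both $D(s)$ and the last sum are $O(\epsilon)$, however large $M$ is.

As long as both gaps of $H(s)$ are at least $1/2$, each $\bar V_z(s)$ commutes with the two spectral projectors, because it conserves charge and transfers less energy than $1/2$. The derivative of (\ref{flow}) then commutes with the corresponding projectors of (\ref{flow}). These are consequently constant, and equal to ${\cal U}\Pi_0{\cal U}^\dagger$ and ${\cal U}\Pi_1{\cal U}^\dagger$. Conjugating (\ref{flow}) by ${\cal U}$ and subtracting constants shows that $H(s)$ is $(\eta+O(\epsilon))$-close. Its gaps thus exceed $3/4$, and by continuity in $s$ they never reach $1/2$. The rotation $u\,{\cal U}_1{\cal U}$ gives the result, the second bound in (\ref{eta}) following from (L2).

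\medskip
(C) We turn to the reduction to Hubbard form, starting with a finite set of orbitals. For now we allow site energies $t_{ii}$, unequal repulsions $U_i\ge0$ and additive constants, and call such Hamiltonians {\em generalized Hubbard} operators. A pair $(O,p)$ denotes an operator $O$ on the range of a projector $p$, with energy $+\infty$ on the complement. Convergence of pairs means convergence of $pe^{-O}p$. Adding a fixed operator $v$ to a convergent sequence adds $pvp$ to its limit.

Let $O_0\ge0$ have kernel $p$, and let $O_0^{-1}$ be its inverse on the complement. As $\Delta\to\infty$, degenerate perturbation theory \cite{gadget} gives the following limits on the range of $p$:
\begin{align}
\Delta O_0+v&\to pvp,\label{first}\\
\Delta O_0+\Delta^{1/2}v&\to-pvO_0^{-1}vp,\label{second}\\
\Delta O_0+\Delta^{2/3}v+\Delta^{1/3}v'&\to pvO_0^{-1}vO_0^{-1}vp.\label{third}
\end{align}
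The last two require $pvp=0$. The last also requires $[v',p]=0$ and $pv'p=pvO_0^{-1}vp$.

Call $O$ {\em attainable} if, for some finite auxiliary cluster with rest state $\chi$, the pair $(O,1\otimes|\chi\rangle\langle\chi|)$ is a limit of generalized Hubbard operators. A limit of such limits on fixed orbitals is again such a limit, so (\ref{first})--(\ref{third}) may be iterated. Positive combinations of attainable operators are attainable, by using separate clusters and taking the limits in turn. Real symmetric one-body terms can be added or cancelled freely.

We claim that {\em every real Hermitian operator that conserves charge and spin is attainable.} There are three steps.

(C1) Suppose that a normal-ordered polynomial $O(a^\dagger,a)$ is attainable, and let $O_m$, of degree $2m$, be its part of lowest degree. Then $O_m(\xi c^\dagger,\xi c)$ is attainable for every real rectangular matrix $\xi$ acting on the orbital indices. Indeed, put $b_{j\sigma}=a_{j\sigma}-\theta(\xi c_\sigma)_j$ and use (\ref{first}) with $O_0=\sum b^\dagger_{j\sigma}b_{j\sigma}$ and $v=\theta^{-2m}O$. Between states annihilated by all the $b$'s, we may replace $a$ by $\theta\xi c$. As $\theta\to0$ only $O_m$ survives, and the orbitals $a$ become empty auxiliary orbitals.

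(C2) Both signs of $n_1n_2$ are attainable, where $n_i=E_{ii}$. To make attraction out of repulsion we use a polarisable side group, in the spirit of Little \cite{little}, built on the two singlets of four spins \cite{cmp}.

Take four sites $a_1,\dots,a_4$, all joined by the same small hopping $t_0$, with the interaction of (\ref{hub}) and a chemical potential $\mu$ near zero. To second order they form a Heisenberg tetrahedron. Its ground space, with projector $p$, consists of two singlets. They are exactly degenerate, since they carry the two-dimensional irreducible representation of the permutation group. The transpositions $(12)$ and $(34)$ act as the same reflection $\tau_1$. Likewise $(13),(24)$ act as $\tau_2$ and $(14),(23)$ as $\tau_3$. In a suitable basis $\tau_1=\sigma^x$ and $\tau_{2,3}=(-\sigma^x\pm\sqrt3\sigma^z)/2$. Differentiating the exchange with respect to one hopping gives
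\begin{equation}
p\sum_\sigma(a^\dagger_{1\sigma}a_{2\sigma}+{\rm h.c.})\,p=\frac{8t_0}{U}\big({\bf S}_1\cdot{\bf S}_2-\tfrac14\big)+O(t_0^2/U^2).
\label{bond}
\end{equation}
This commutes with $\tau_1$ and is not a scalar, so it is a constant plus a nonzero multiple of $\tau_1$. Additional hoppings thus supply any field along $\sigma^z$.

Now let $O_0$ be the tetrahedron Hamiltonian minus its ground energy, and apply (\ref{second}) with $v=\sum_{i\sigma}(c^\dagger_{i\sigma}a_{i\sigma}+{\rm h.c.})$. The result is $\sum_{ij}E_{ij}\Gamma_{ij}$ plus a permutation-invariant, hence scalar, term, where
\begin{equation}
\Gamma_{ij}=p\,a^\dagger_{j\uparrow}O_0^{-1}a_{i\uparrow}\,p-p\,a_{i\uparrow}O_0^{-1}a^\dagger_{j\uparrow}\,p .
\label{gamma}
\end{equation}
By symmetry $\Gamma_{ii}$ is a scalar, and $\Gamma_{ij}$ for $i\ne j$ is a scalar plus a real number $\lambda(\mu)$ times the reflection $(ij)$. The two terms of (\ref{gamma}) are rational in $\mu$, vanish at infinity, and have their poles on opposite sides of $\mu=0$. If $\lambda$ vanished identically, each would be a scalar by itself. So would the sum of the residues of the first, $p\,a^\dagger_{j\uparrow}a_{i\uparrow}p$, contradicting (\ref{bond}). Fix a small $\mu$ with $\lambda\ne0$.

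Let $m_1,m_2,m_3$ be the occupations of the orbitals $(c_1+c_2-c_3-c_4)/2$, $(c_1-c_2+c_3-c_4)/2$ and $(c_1-c_2-c_3+c_4)/2$. Since $\tau_1+\tau_2+\tau_3=0$, the coupling equals $2\lambda\sum_k\tau_km_k$, up to one-body terms. Use it as $v$ in (\ref{second}), with $O_0=(1+\sigma^z)/2$, after cancelling $pvp$ by a one-body term. We obtain $-\lambda^2(2m_1-m_2-m_3)^2$. Substitutions (C1) in its two-body part give the normal-ordered forms of $-(n_1-n_2)^2$ and $-(n_1+n_2)^2$. Adding the repulsion $2n_{1\uparrow}n_{1\downarrow}+2n_{2\uparrow}n_{2\downarrow}$ leaves $\pm2n_1n_2$.

Any real symmetric one-body operator is a real combination of occupations of real orbitals. Using (C1) again, we conclude that $\pm(SS'+S'S)$ is attainable for any two such operators $S,S'$.

(C3) Higher products come from a triangle of auxiliary orbitals $a,b,c$, whose rest state has $a$ doubly occupied and $b,c$ empty. For number-conserving operators $A_1,A_2,A_3$ on the other orbitals, take
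\begin{gather*}
O_0=\tfrac12(2-n_a+n_b+n_c),\qquad v'=2(A_1^\dagger A_1+A_3A_3^\dagger),\\
v=E_{ba}A_1+E_{cb}A_2+E_{ac}A_3+{\rm h.c.}
\end{gather*}
The only third-order processes carry one electron once around the triangle. Thus (\ref{third}) shows that $A_3A_2A_1+{\rm h.c.}$ is attainable whenever $v$ and $v'$ are.

Write $S_{ij}=E_{ij}+E_{ji}$. By (C2) we may choose $(A_1,A_2,A_3)=(S_{12},S_{34},S_{56})$, which gives $S_{12}S_{34}S_{56}$. This permits the choice $(n_1,S_{12}S_{34},n_3)$, which gives $S_{12}n_1n_3S_{34}+{\rm h.c.}$ Its normal-ordered part of lowest degree is $E_{21}E_{34}+{\rm h.c.}$ By (C1), then,
\begin{equation}
E_{12}E_{34}\cdots E_{2m-1,2m}+{\rm h.c.}
\label{word}
\end{equation}
is attainable for $m=2$. Whenever (\ref{word}) is attainable, (C1) gives every $\pm(:\!E_{i_1j_1}\cdots E_{i_mj_m}\!:+\,{\rm h.c.})$, with repeated indices allowed. For $m\ge3$, let $A_1$ and $A_3$ be the first and last factors of (\ref{word}) and $A_2$ the rest. Then $v$ and $v'$ contain products of at most $m-1$ factors, and induction gives all $m$.

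Finally, expand any charge- and spin-conserving operator in normal order. By Schur-Weyl duality, the spin indices of its creation operators are contracted with permutations of those of its annihilation operators. It is therefore a combination of the products $:\!E_{i_1j_1}\cdots E_{i_mj_m}\!:$, with real coefficients if it is real. This proves the claim.

We now pass from $H_*$ to (\ref{hub}) on the lattice in three stages. Every change will have the form (\ref{step}), with $\epsilon$ chosen after all earlier parameters have been fixed.

The first stage makes the many-body terms disjoint without enlarging the period. Write $H_*=\sum_zO_z$, with $O_z$ the translates of one normal-ordered local operator, and let each orbital occur in at most $k$ of them. Replace each orbital $c$ by $k$ orbitals $a_1,\dots,a_k$ in the same cell, identifying $c$ with $k^{-1/2}\sum_ja_j$. The orthogonal combinations $b$ are auxiliary and empty at rest. Let $N_b$ be their total occupation. Assign the copies periodically, so that each $O_z$ has its own, and let $O'_z$ result from the replacements $c\to\sqrt k\,a_j$. Set
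\[
H_1=\sum_zO'_z+\Delta N_b=H_*+\sum_mY_m+\Delta N_b ,
\]
where $Y_m$ changes $N_b$ by $m$. Every term of $Y_0$ has a $b^\dagger$ on the left and a $b$ on the right. Hence $Y_0$ vanishes at rest and $\pm Y_0\le CN_b$. The anti-Hermitian operator $\Lambda=\sum_{m\ne0}Y_m/(m\Delta)$ satisfies $[\Lambda,\Delta N_b]=-\sum_{m\ne0}Y_m$. It follows that
\[
e^\Lambda H_1e^{-\Lambda}=H_*+(\Delta N_b+Y_0)+V ,
\]
where $V$ is a series of nested commutators with $\Lambda$, is $O(1/\Delta)$, and decays exponentially. This is (\ref{step}) with $M=\Delta N_b+Y_0$.

In the second stage we replace each $O'_z$ by a generalized Hubbard operator $O''_z$ that approximates it in the sense of the claim, placing its auxiliary cluster in cell $z$. The low-energy projector of $O''_z$ tends to the rest projector $p_z$. The direct rotation $u_z$ between them conserves charge and spin and tends to one. Thus
\[
u_z^\dagger O''_zu_z=O'_z+M_z+v_z,\qquad M_zp_z=0,\qquad M_z\ge3(1-p_z),
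\]
with $v_z\to0$. The supports for different $z$ are disjoint, so the $M_z$ commute. The rotation $\prod_zu_z$ changes the now fixed one-body term $\Delta N_b$ by an arbitrarily weak interaction of finite range. This is again (\ref{step}), and the result is a periodic generalized Hubbard model.

The third stage removes the site energies and equalizes the repulsions. First add decoupled orbitals, kept empty or full by their site energies, until the ground states have one electron per orbital. Then raise every repulsion slightly so that it is positive. Both changes are special cases of (\ref{step}). Up to a constant, the terms on one orbital $c$ now read
\begin{equation}
U_c(n_{c\uparrow}-\tfrac12)(n_{c\downarrow}-\tfrac12)+\varepsilon_cn_c .
\label{onsite}
\end{equation}
Choose $U>\max U_c$. Replace $c$ by an open chain with an odd number of sites in the same cell, and identify $c$ with $\sum_i\phi_ic_i$. Here $\phi$ is a unit vector, positive on odd sites and zero on even sites, with $U\sum_i\phi_i^4=U_c$; a long enough chain admits one. Join each even site $i$ to $i-1$ with hopping $\Delta\phi_{i+1}$ and to $i+1$ with hopping $-\Delta\phi_{i-1}$. Then $\phi$ is the only zero mode, and the other levels come in opposite pairs. The rest state fills the negative levels, so half filling is preserved.

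These levels contribute $(1-\phi_i^2)/2$ to $n_{i\sigma}$. Projection on the rest state thus turns $n_{i\sigma}-\frac12$ into $\phi_i^2(n_{c\sigma}-\frac12)$, separately for each spin. By (\ref{first}), the uniform repulsion $U$ on the chain reproduces the first term of (\ref{onsite}). The pure hopping $\sum_{i\ne j}\phi_i\phi_jE_{ij}$ projects to $(1-\sum_i\phi_i^4)n_c$ plus a constant, and a multiple of it reproduces the second. Hopping between different orbitals becomes hopping between different chains. The argument of the second stage applies again.

We have obtained, for any $\alpha$ and any $\eta>0$, a half-filled model of exactly the form (\ref{hub}) that is $\eta$-close to $H_*$. An overall change of energy scale gives any desired $U$. This proves (i).

\medskip
(D) It remains to follow the hole. Apply (\ref{cluster}) to each term of $W$ and sum over translations. The sums of $A_h$ and of $A_s$ are convolutions, and all terms are independent of $\sigma$ by rotation invariance. As $L\to\infty$, the Hamiltonian (\ref{normal}) on the band becomes, up to its constant, a two-particle operator ${\cal H}$ with smooth dispersions
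\begin{equation}
\varepsilon_h(k)=1+2\sum_j\kappa_j\cos k_j+O(\eta),\qquad
\varepsilon_s(q)=1+2\kappa_s\sum_j\cos q_j+O(\eta).
\end{equation}
By (\ref{eta}), the first seven derivatives of the corrections are also $O(\eta)$. At total momentum $K$, with $\langle r\rangle=1+|r|$,
\begin{equation}
{\cal H}_K=({\cal E}_K+I_K)\big|_{r\ne0},\qquad
{\cal E}_K(k)=\varepsilon_h(k)+\varepsilon_s(K-k),\qquad
\|\langle r\rangle^6I_K\langle r\rangle^6\|\le C\eta .
\label{two}
\end{equation}
Here $k$ is conjugate to $r$, and $I_K$ comes from the terms $A_{hs}$.

The sign of $I_K$ is unknown, and in 2D an arbitrarily weak attraction would bind two free particles. The hard core prevents this, as we now show. At $\eta=0$ the function ${\cal E}_K-2$ is a sum of two shifted cosines, with amplitudes $2|\kappa_j+\kappa_se^{iK_j}|$. By (\ref{kappa}) these are at least $3\kappa/4$ and differ by at least $\alpha\kappa$. For $\eta$ small enough, depending on $\alpha$, ${\cal E}_K$ therefore has four nondegenerate critical points $k_c$ with separated critical values, uniformly in $K$. Stationary phase \cite{horm} gives, for $t\ge1$,
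\[
\int\frac{d^2k}{(2\pi)^2}e^{ik\cdot r-it{\cal E}_K(k)}=\frac1t\sum_cC_c\,e^{ik_c\cdot r-it{\cal E}_K(k_c)}+O\big(\langle r\rangle^4t^{-2}\big).
\]
Let $g(r)=g(r;\zeta)$ be the kernel of $({\cal E}_K-\zeta)^{-1}$, for $\zeta$ in a bounded part of the upper half plane. Multiply by $ie^{i\zeta t}$ and integrate over $t$. Only the critical point $k_c$ whose energy is nearest to $\zeta$ can give an unbounded term. Comparing with $r=0$, we obtain
\begin{equation}
g(r)=e^{ik_c\cdot r}g(0)+g_1(r),\qquad|g_1(r)|\le C\langle r\rangle^4 .
\label{green}
\end{equation}

Moreover $|g(0)|\ge1/C$. If ${\rm Re}\,\zeta$ is outside the range of ${\cal E}_K$, this holds because $({\cal E}_K(k)-\zeta)^{-1}$ stays in one quadrant. Inside the range, ${\rm Im}\,g(0)/\pi$ is the Poisson integral of the density of states, which is bounded below on the whole band. Near the band edges this follows from nondegeneracy in 2D. Elsewhere each level curve separates fixed discs about the maximum and the minimum, and so has length bounded below.

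The resolvent with the hard core but without $I_K$ is
\begin{align}
R(r,r')&=g(r-r')-\frac{g(r)g(-r')}{g(0)}\label{core}\\
&=g_1(r-r')-e^{ik_c\cdot r}g_1(-r')-g_1(r)e^{-ik_c\cdot r'}-\frac{g_1(r)g_1(-r')}{g(0)} .\nonumber
\end{align}
The divergent terms have cancelled. Thus $|R(r,r')|\le C\langle r\rangle^4\langle r'\rangle^4$, and $\langle r\rangle^{-6}R\langle r\rangle^{-6}$ is uniformly bounded. As in Kato's weak-coupling theory \cite{kato}, the Born series in $I_K$ then converges for small $\eta$, giving
\begin{equation}
\sup_{K,\zeta}\big\|\langle r\rangle^{-6}({\cal H}_K-\zeta)^{-1}\langle r\rangle^{-6}\big\|<\infty .
\label{lap}
\end{equation}
Every rapidly decaying vector therefore has a bounded spectral density, and ${\cal H}_K$ is purely absolutely continuous. There is no bound state, inside or outside the continuum. Also, ${\cal H}_K$ extended by zero at $r=0$ differs from ${\cal E}_K$ by a trace-class operator. By the Kato-Rosenblum theorem \cite{kato}, the wave operator
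\[
\Omega_K=\mathop{\text{s-lim}}_{t\to\infty}e^{i{\cal H}_Kt}e^{-i{\cal E}_Kt}
\]
exists and maps $\ell^2({\mathbb Z}^2)$ unitarily onto the absolutely continuous subspace, which is all of $\ell^2({\mathbb Z}^2\setminus0)$.

A local operator acting on $|G_0\rangle$ creates particles only within its support. Equations (\ref{inject}) and (\ref{eta}) thus show that the injected hole has the wave function $\hat F(K)\varphi_K(r)$, up to normalization. Here $\varphi_K$ is smooth in $K$, decays rapidly in $r$, and differs from the position eigenvector $|e_1\rangle$ by $O(\eta)$ in norm. The band part of $A(K,\omega)$ is the spectral density of $\varphi_K$, so (\ref{lap}) proves (ii).

To prove (iii) we must relate the physical densities to $x$ and $y$. For $f$ of compact support and Lipschitz constant $|f|_{\rm Lip}$, let $n_\pm(f)=\sum_zf(z)(n_{z\uparrow}\pm n_{z\downarrow})$. Each term $D_{z,\ell}$ of a generator of ${\cal U}$ conserves charge and spin. We may therefore subtract the constant $f(z)$ from $f$ in the commutator, and
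\[
\|[n_\pm(f),D_{z,\ell}]\|\le C(1+\ell)^3|f|_{\rm Lip}\|D_{z,\ell}\| .
\]
By (L2), ${\cal U}^\dagger n_\pm(f)\,{\cal U}=n_\pm(f)+\Phi$, with $\Phi$ an $O(|f|_{\rm Lip})$ interaction. According to (\ref{cluster}), only those terms of $\Phi$ whose support contains a particle act differently in the band and in the ground state. Each particle lies in $(2\ell+1)^2$ squares of radius $\ell$, so the total difference is $O(|f|_{\rm Lip})$. As for $n_\pm(f)$ itself, the charge of a cell differs from its ground value by $-n^h_z$, and the leg spins are projected to zero by $\pi_e$. Consequently
\begin{equation}
\Big|\sum_zf(z)\rho_+(z,t)-\langle f(x)\rangle_t\Big|+\Big|\sum_zf(z)\rho_-(z,t)-\langle f(y)\rangle_t\Big|\le C|f|_{\rm Lip},
\label{dens}
\end{equation}
where $C$ depends on the model but not on $t$. At fixed $t$ the wave function decays rapidly in space, and so do $\rho_\pm$, by (\ref{cluster}). A cutoff therefore extends (\ref{dens}) to all Lipschitz $f$. In particular ${\bf P}_+(t)=\langle x\rangle_t+O(1)$ and ${\bf P}_-(t)=\langle y\rangle_t+O(1)$ for all times.

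At long times the state approaches in norm the free evolution of
\[
\psi_{\rm out}(K,k)\propto\hat F(K)\,(\Omega_K^\dagger\varphi_K)(k).
\]
Under free evolution $x/t$ and $y/t$ converge in distribution to $\nabla\varepsilon_h(k)$ and $\nabla\varepsilon_s(K-k)$. Let $\nu_+$ and $\nu_-$ be the distributions of these velocities with respect to $|\psi_{\rm out}|^2$. The second moments of $x/t$ and $y/t$ stay bounded, because $[{\cal H},x]$ and $[{\cal H},y]$ are bounded. Hence averages of Lipschitz functions converge as well. Applying (\ref{dens}) to $f(z/t)$, for which the error is $O(1/t)$, proves (\ref{law}).

The measures can be evaluated as $\alpha\to0$, with $\eta\to0$ fast enough for (\ref{lap}) to hold at each $\alpha$. The spinon speed is at most
\[
u_s=\max|\nabla\varepsilon_s|=O(\alpha+\eta).
\]
The function ${\cal E}_K$ tends, uniformly in $K$, to ${\cal E}(k)=2+2\kappa(\cos k_1+\cos k_2)$. Let ${\cal H}^0$ be the hard-core problem with this dispersion and $\Omega$ its wave operator. For a smooth $\varphi(k)$ vanishing near the critical points of ${\cal E}$, two integrations by parts give $\|\langle r\rangle^{-6}e^{-i{\cal E}_Kt}\varphi\|\le Ct^{-2}$, uniformly in $K$ and small $\alpha$. The time derivative of $e^{i{\cal H}_Kt}e^{-i{\cal E}_Kt}\varphi$ obeys the same bound. Therefore $\Omega_K\to\Omega$ strongly, uniformly in $K$.

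For the limiting dispersion, square symmetry gives $(2-\zeta)g(0)+4\kappa g(e_1)=1$, so that
\begin{equation}
\Gamma(\zeta)\equiv\frac{g(e_1)}{g(0)}=\frac{\zeta-2+1/g(0)}{4\kappa}.
\label{ratio}
\end{equation}
The lower bound on $|g(0)|$ still holds, so $\Gamma$ is bounded. Thus $R(e_1,e_1)=g(0)(1-\Gamma^2)$ is bounded apart from at most logarithmic growth at three energies. The vector $|e_1\rangle$ is then absolutely continuous for ${\cal H}^0$, and equals $\Omega\varphi^0$ for a unit vector $\varphi^0$. Taking the Abel limit of $e^{i{\cal E}t}e^{-i{\cal H}^0t}|e_1\rangle$ and using (\ref{core}), we find
\[
\varphi^0(k)=e^{-ik_1}-\Gamma({\cal E}(k)+i0).
\]
Since $\Omega_K$ is unitary, $\|\Omega_K^\dagger\varphi_K-\varphi^0\|=\|\varphi_K-\Omega_K\varphi^0\|\to0$, uniformly in $K$. Hence $\nu_+$ converges, uniformly over the packets $F$, to the distribution of $\nabla{\cal E}(k)$ with respect to $|\varphi^0(k)|^2d^2k/(2\pi)^2$.

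This distribution has no atom at zero velocity. The part of $|\varphi^0|^2$ odd in $k_1$ is $2\sin k_1\,{\rm Im}\,\Gamma$. By (\ref{ratio}), the mean velocity along $e_1$ is therefore
\begin{equation}
\int\frac{d^2k}{(2\pi)^2}\,\sin^2k_1\,\frac{{\rm Im}\,g(0;{\cal E}(k)+i0)}{|g(0;{\cal E}(k)+i0)|^2}>0 .
\end{equation}
Thus $|{\bf v}_+|$ stays bounded below while $u_s\to0$ and $\nu_+(|v|\le u_s)\to0$. Choosing first $\alpha$ and then $\eta$ small gives (\ref{sep}) and proves (iii). The argument used only that $H$ is $\eta$-close to $H_*$. A weak perturbation is the case $u=1$, $M=0$ of (\ref{step}), so (iv) follows too. This completes the proof.

\medskip
The scope of the result should be kept in mind. The unit cell is large, and the hoppings span many scales, which we have not estimated. They are finite and independent of $L$ and $t$, but the gaps and velocities are very small on the scale of $U$. The theorem does not follow the fraction of the bare hole, at most $\delta$, that lies above the lowest band. Nor does it address finite doping, or the uniform square lattice studied in Ref.~\cite{apk}.

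To summarize, hopping and a uniform on-site repulsion suffice for spin-charge separation in two dimensions. For an open set of periodic Hubbard models at half filling, the lowest one-hole band contains no quasiparticle at any momentum. A hole in this band breaks into a holon and a spinon, and the difference ${\bf P}_+(t)-{\bf P}_-(t)$ of its polarisations grows linearly without bound.

\end{document}
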